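\documentclass[12pt]{article}
\usepackage{times,fullpage}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\def\tO{\tilde{O}}
\def\eps{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\vin}{\mathrm{in}}
\newcommand{\vout}{\mathrm{out}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Tight Tradeoffs between Time and Additive Error\\ for Almost Shortest Paths and Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an undirected graph with $n$ vertices, $m$ edges and a set $S$ of $s$ sources. For any constant $\rho>0$, all distances from $S$ can be approximated in time $\tO((m+ns)n^\rho)$, with stretch $1+\eps$ and additive error $\beta\cdot W$, where $W$ is the largest edge weight on the shortest path. In every known algorithm $\beta$ is exponential in $1/\rho$. The same is true of the algorithms that build near-additive spanners, emulators or hopsets with overhead $n^\rho$, although these objects exist with exponent $\log(1/\rho)$ in place of $1/\rho$.

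We show that this loss is inherent, and we determine the exponent. For $\frac1{k+2}\le\rho<\frac1{k+1}$ the optimal $\beta$ is $\Theta_k(\eps^{-k})$. For every $\eps\le 1/10$ and every small $\rho$ it is $(1/\eps)^{\Theta(1/\rho)}$. In the centralized and PRAM models our lower bounds apply to combinatorial algorithms and assume the Boolean matrix multiplication conjecture. They cover almost shortest paths, spanners, emulators and hopsets.

For constructing spanners, emulators and hopsets in the multi-pass streaming and CONGEST models, we prove the same lower bounds {\em unconditionally}. In these models we also show that $\beta=2^{\Omega(1/\rho)}$ is necessary for {\em every constant stretch}, and that the overhead and $\beta$ cannot both be $2^{o(\sqrt{\log n})}$. For spanners and emulators both of these statements are tight.
\end{abstract}

\section{Introduction}

Let $G=(V,E,w)$ be an undirected graph with $n$ vertices, $m$ edges and non-negative weights, and let $S\subseteq V$ be a set of $s$ sources. The {\em almost shortest paths} problem, $(1+\eps,\beta\cdot W)$-ASP, asks for estimates that satisfy
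\[
d_G(u,v)\le \hat d(u,v)\le (1+\eps)d_G(u,v)+\beta\cdot W(u,v)
\]
for all $(u,v)\in S\times V$. Here $W(u,v)$ is the largest edge weight on a shortest $u$--$v$ path, $0<\eps\le1$ and $\beta\ge1$. Reading the input and writing the output take $m+ns$ time. The question behind the work on this problem is how small $\beta$ can be when the running time may exceed this bound only by a factor $\tO(n^\rho)$. We answer this question for combinatorial algorithms, under a standard conjecture. We also answer the corresponding question about spanners, with no assumption, in the streaming and distributed models.

\subsection{Centralized and Parallel Settings}

Cohen \cite{C00} was the first to achieve time $\tO((m+ns)n^\rho)$. For constant $\eps$ she obtained $\beta=(\log n)^{O(\log(1/\rho)/\rho)}$, and Elkin \cite{E01} reduced this to $(1/\rho)^{O(\log(1/\rho)/\rho)}$. In both results $W$ is the largest weight in the whole graph. Elkin, Gitlitz and Neiman \cite{EGN19} obtained the local guarantee above with $\beta=(\frac1{\rho\eps})^{O(1/\rho)}$, both sequentially and in PRAM. With stretch $3+\eps$ they obtained $\beta=2^{O(1/\rho)}$. None of these improvements removed $1/\rho$ from the exponent.

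We show that it cannot be removed. We assume the {\em BMM conjecture}: for no $\eta>0$ can a combinatorial algorithm, even a randomized one, detect a triangle in an $N$-vertex graph in time $O(N^{3-\eta})$. This is equivalent to the same statement about Boolean matrix multiplication \cite{VW18}. As usual, ``combinatorial'' is an informal term that excludes fast matrix multiplication and related algebraic methods. All the algorithms above are combinatorial.

Under this conjecture, for every integer $k\ge1$ and every $\frac1{k+2}\le\rho<\frac1{k+1}$, the best $\beta$ that a combinatorial algorithm can achieve in time (or PRAM work) $\tO((m+ns)n^\rho)$ satisfies
\begin{equation}\label{eq:main1}
\left(\frac1{24k\eps}\right)^k\le\beta\le5\left(\frac5\eps\right)^k .
\end{equation}
So the exponent of $1/\eps$ is exactly $\lceil1/\rho\rceil-2$. The lower bound in (\ref{eq:main1}) is void when $\eps$ is fixed and $\rho$ tends to $0$. For that regime we prove that
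\begin{equation}\label{eq:main2}
\beta=(1/\eps)^{\Theta(1/\rho)}
\end{equation}
for all $\eps\le1/10$ and all $\rho$ below an absolute constant. Our contribution is the lower bounds. They hold even for unweighted graphs, and even if paths need not be reported. The upper bound follows from an argument of Thorup and Zwick \cite{TZ06}, which we adapt to weighted graphs in Appendix~\ref{app:upper}.

\subsection{Hopsets, Spanners and Emulators}

A weighted graph $H$ on $V$ is an {\em $(\alpha,\beta)$-emulator} of $G$ if $d_G\le d_H\le\alpha\cdot d_G+\beta$ for all pairs. It is a {\em spanner} if it is also a subgraph of $G$. It is an {\em $(\alpha,\beta)$-hopset} if $d_H\ge d_G$, and every connected pair $x,y$ is joined in $G\cup H$ by a path with at most $\beta$ edges and weight at most $\alpha\cdot d_G(x,y)$.

With stretch $1+\eps$ and $\tO(n^{1+\rho})$ edges, all three objects exist for $\beta=O(\frac{\log(1/\rho)}\eps)^{\log(1/\rho)}$ \cite{EP04,TZ06,EN16}. Abboud, Bodwin and Pettie \cite{ABP18} proved that this exponent is optimal up to an additive constant. However, the constructions that run in time $\tO(mn^\rho)$ have exponent about $1/\rho$ or more \cite{E01,TZ06,EN16,EN17,EGN19}. No argument about the size of $H$ alone can close this exponential gap.

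The lower bounds in (\ref{eq:main1}) and (\ref{eq:main2}) apply to the construction of each of the three objects in time $\tO(mn^\rho)$. For spanners and emulators the upper bounds apply as well. For hopsets, our exponent $\lceil1/\rho\rceil-2$ matches the exponent $1/\rho+\log(1/\rho)$ of \cite{EN16} up to the lower order term.

\subsection{Streaming and Distributed Settings}

Near-additive spanners can be built in $\tO(n^\rho)$ rounds of the CONGEST model, or in $\tO(n^{1+\rho})$ space and a constant number of passes over a stream. Again $\beta$ is exponential in $1/\rho$ \cite{EZ06,P10,EN17}. In these two models we prove the lower bounds in (\ref{eq:main1}) and (\ref{eq:main2}) for all randomized algorithms, with no conjecture.

Here we can also handle an arbitrary constant stretch $\alpha$. Suppose that an algorithm builds an $(\alpha,\beta)$-spanner, emulator or hopset with at most $Rn$ edges. Suppose that it uses $R$ rounds, or that the product of its space and its number of passes is $Rn$. We prove that
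\[
R\ge \frac{n^{\Omega_\alpha(1/\log\beta)}}{O_\alpha(\beta^2\log n)} .
\]
In particular, $\max\{R,\beta\}\ge2^{\Omega(\sqrt{\log n})}$. Spanners and hopsets with stretch $3+\eps$, near-linear size and polylogarithmic $\beta$ exist \cite{EGN19,BP20}. Our bound shows that they cannot be found in polylogarithmically many CONGEST rounds, nor in $\tO(n)$ space and polylogarithmically many passes.

We leave two questions about the centralized model open. Our bounds there say nothing about algorithms that use fast matrix multiplication, and they do not extend to large stretch.

\subsection{Technical Overview}

We start from a gadget with $O(T)$ vertices, among them $T$ entries and $T$ exits. It encodes $T$ {\em queries} to one $T\times T$ Boolean matrix. The distance from entry $v$ to exit $v$ is $3$ if the $v$-th query is positive, and at least $5$ otherwise. A query takes only $O(T)$ edges to write down, but answering it costs about $T^2$ time, or $T$ bits of communication.

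We need to turn this gap of $2$ into a gap that exceeds $\beta$ and is also an $\eps$ fraction of the distance. Subdividing the edges would destroy the density of the graph. Chaining copies of the gadget fails too, because a path may enter a copy at $v$ and leave it at some other exit. Instead, we view the labels $v$ as vectors on a sphere, and place copies of the gadget on a grid. Leaving by exit $v$ moves the path by the vector $v$. Each query is repeated along one line of the grid. By convexity, a path that advances quickly in direction $v$ must use the label $v$ nearly all the time, so it pays the gap again and again. Parallel lines carry different queries, so the amount of work encoded grows with the size of the graph.

One such step, with labels that are far from each other, yields (\ref{eq:main2}). Applying the step $k$ times recursively yields (\ref{eq:main1}). The recursion of \cite{ABP18} uses nearly all entry--exit pairs of the inner graph. It therefore squares the number of vertices at each level, and only $\log(1/\rho)$ levels fit. We use only the pairs with equal labels. A level then multiplies the size by about $T$, and about $1/\rho$ levels fit. The resulting graph does have a good sparse spanner, but any such spanner reveals whether some query is positive.

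For large stretch we restrict the queries to the neighborhoods of a graph of high girth. If all queries are negative, a path can then use a given label only rarely.

\subsection{Organization}

Section~\ref{sec:const} describes the construction, and Section~\ref{sec:gap} analyzes it. The centralized and parallel bounds are proved in Section~\ref{sec:central}, and the streaming and distributed ones in Section~\ref{sec:comm}. Section~\ref{sec:large} treats arbitrary constant stretch. Appendix~\ref{app:upper} contains the upper bounds.

\subsubsection{Bibliographical note}

Layered graphs made of lines whose directions lie in convex position go back to Behrend's sets \cite{B46}; see \cite{H03,CE06} for their use in distance problems. Replacing their vertices by inner graphs and their edges by long paths is the obstacle product of Abboud and Bodwin \cite{AB16}, which was iterated in \cite{ABP18}. That is the construction closest to ours. The gadget is the usual encoding of a Boolean product by distances (see \cite{DHZ00}). The two-party simulation in Section~\ref{sec:comm} is standard (see \cite{FHW12}).

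Communication complexity has given CONGEST lower bounds for building pairwise spanners \cite{CKPY16} and for verifying spanners \cite{ACK16}. The former work also uses graphs of high girth. Haeupler, Roeyskoe and Zhang \cite{HRZ26} study a structural obstacle to the fast construction of directed shortcuts and exact hopsets. For distance oracles, preprocessing time $mn^\rho$ was shown to force stretch $\Omega(1/\rho)$ \cite{ABF23,JX23}, under the 3SUM hypothesis, which has since been refuted \cite{AV26}. We know of no earlier lower bound for the problems studied here in which $\beta$ is exponential in $1/\rho$.

\section{Construction}\label{sec:const}

All the graphs that we construct are unweighted, so $W=1$. Logarithms are to base $2$. Fix a set $\Lambda$ of $T\ge2$ {\em labels}, and write $[T]=\{1,\dots,T\}$.

An {\em instance} consists of a {\em core} $F\subseteq[T]\times[T]$ and a list of {\em queries}. A query $q$ is a pair of sets $X_q,Y_q\subseteq[T]$. It is {\em positive} if $F\cap(X_q\times Y_q)\ne\emptyset$. The instance is positive if one of its queries is, and {\em negative} otherwise.

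A {\em gadget} has four rows of $T$ vertices: the entries $\vin_v$ for $v\in\Lambda$, the vertices $x_1,\dots,x_T$, the vertices $y_1,\dots,y_T$, and the exits $\vout_v$ for $v\in\Lambda$. Consecutive rows are joined by complete bipartite graphs. A path $\vin_v,x_i,y_{i'},\vout_v$ is called a {\em crossing}. Note that its two ends have the same label.

\paragraph{Hosts.}
A {\em host} of {\em depth} $\ell$ is a graph $\bar G$ with layers $0,\dots,\ell$, in which every edge joins consecutive layers. It comes with the following data.
\begin{itemize}
\item Vertex-disjoint gadgets, each occupying four consecutive layers in the order above. The edges outside the gadgets are called {\em fixed}.
\item For each label $v$, a terminal $s_v$ in layer $0$ and a terminal $t_v$ in layer $\ell$.
\item $Q$ query names. Each has a label and is {\em placed} in one or more gadgets. The names placed in a gadget have distinct labels.
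\end{itemize}

An instance with one query for each name defines a spanning subgraph $G$ of $\bar G$. It contains all fixed edges, and in each gadget it contains the edges $x_iy_{i'}$ with $(i,i')\in F$. For each query $q$ placed in the gadget, with label $v$, it also contains the edges $\vin_vx_i$ for $i\in X_q$ and $y_i\vout_v$ for $i\in Y_q$. Thus {\em if the instance is negative, then $G$ contains no crossing.}

The {\em size} $n$ of a host is the number of its vertices plus the number of its fixed edges. So $G$ has at most $n$ vertices and at most $nT$ edges. Also $Q\le n$ and $4T\le n$.

The {\em cost} of a simple path in $\bar G$ is the number of edges that it traverses backward (toward layer $0$), plus the number of crossings that it contains. The host has {\em gap} $g$, for an integer $g\ge1$, if the following hold for every label $v$.
\begin{enumerate}
\item[(H1)] In any instance in which a query with label $v$ is positive, $d_G(s_v,t_v)=\ell$.
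\item[(H2)] Every simple path from $s_v$ to $t_v$ in $\bar G$ has cost at least $g$.
\end{enumerate}
Every backward edge adds $2$ to the length. So by (H2), a simple $s_v$--$t_v$ path $\pi$ with $\chi$ crossings has length
\begin{equation}\label{eq:length}
|\pi|\ge\ell+2(g-\chi) .
\end{equation}

The {\em basic host} is a single gadget, with $s_v=\vin_v$, $t_v=\vout_v$ and one query for each label. It has $\ell=3$, $n=4T$ and $Q=T$. Its gap is $1$, because an $s_v$--$t_v$ path with no backward edge is a crossing.

\paragraph{Codes.}
A set $\Lambda\subseteq\{0,\dots,L-1\}^h$ is a {\em $\delta$-code}, for $0<\delta\le1$, if its vectors all have the same Euclidean norm and
\[
0\le\ip uv\le(1-\delta)\|v\|^2\qquad\text{for all distinct }u,v\in\Lambda .
\]

\begin{lemma}\label{lem:codes}
The following codes can be constructed in time polynomial in $L^h$.
\begin{enumerate}
\item For all $L,h\ge2$, a set of size $T\ge L^{h-2}/h$ that is a $\delta$-code for some $\delta>0$.
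\item For every $0<\delta\le1/2$ and all sufficiently large multiples $h$ of $16$, a $\delta$-code of size $T\ge(1/\delta)^{h/224}$, with $2\le L\le1/\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The squared norm takes at most $hL^2$ values. For the first item, take all vectors with the most common norm. Distinct vectors of equal norm satisfy $\ip uv=\|v\|^2-\|u-v\|^2/2<\|v\|^2$.

For the second item, consider words of length $h'$ over an alphabet of size $L'$. At most $2^{h'}L'^{h'/2}$ words differ from a given word in fewer than $h'/2$ places. So a greedy choice yields at least $(\sqrt{L'}/2)^{h'}$ words, any two of which differ in at least half the places.

If $\delta\ge2^{-14}$, take $L'=16$ and $h'=h/16$, and replace each symbol by its indicator vector in $\{0,1\}^{16}$. This is a $\frac12$-code with $L=2$, of size at least $2^{h/16}\ge(1/\delta)^{h/224}$.

If $\delta<2^{-14}$, take $h'=h$ and $L'=L=\lfloor(4\delta)^{-1/2}\rfloor$, and keep the words with the most common norm. Then $\ip uv\le\|v\|^2-h/4\le(1-\frac1{4L^2})\|v\|^2\le(1-\delta)\|v\|^2$. Since $L\ge\max\{64,\delta^{-1/3}\}$, we have $\sqrt L/2\ge L^{1/3}\ge\delta^{-1/9}$. So $T\ge(1/\delta)^{h/9}/(hL^2)$, which suffices for large $h$.
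\end{proof}

\paragraph{The product.}
Let $I$ be a host with gap $g$, whose label set $\Lambda$ is a $\delta$-code. Given integers $D,b\ge1$, we define a new host $I^*$ with the same labels. Let
\[
P=[1000DL]^h\qquad\text{and}\qquad P'=[1001DL]^h .
\]
For every {\em column} $j\in[D]$ and every {\em position} $p\in P'$, take a copy $I(j,p)$ of $I$. For each label $v$, let $P_v$ be a largest subset of $P$ on which $p\mapsto\ip pv$ is constant. Every $p\in P_v$ defines a {\em line} with label $v$, which is the sequence of copies
\[
I(1,p+v),\ I(2,p+2v),\ \dots,\ I(D,p+Dv) .
\]
A copy lies on at most one line of each label.

Add new terminals $s_v^*,t_v^*$ for each $v$. For every line with label $v$, add the following paths, with new inner vertices. A {\em wire} of length $b$ joins the terminal $t_v$ of each copy to the terminal $s_v$ of the next copy. A {\em tail} of length $gD$ joins $s_v^*$ to $s_v$ in the first copy, and another joins $t_v$ in the last copy to $t_v^*$. We say that these wires have label $v$.

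The query names of $I^*$ with label $v$ are the pairs $(p,q)$, where $p\in P_v$ and $q$ is a name of $I$ with label $v$. In each of the $D$ copies on the line defined by $p$ and $v$, the name $(p,q)$ is placed wherever $q$ is placed in $I$.

\section{Amplifying the Gap}\label{sec:gap}

We first show that the product multiplies the gap by $D$, while the ratio of depth to gap grows only additively. Starred symbols refer to $I^*$.

\begin{lemma}\label{lem:gap}
If $b\ge g\cdot\min\{D,2/\delta\}$, then $I^*$ has gap $g^*=gD$, and
\[
\ell^*/g^*\le\ell/g+b/g+2 .
\]
\end{lemma}
\begin{proof}
The graph $I^*$ is layered, with $\ell^*=D\ell+(D-1)b+2gD$. This gives the inequality. If a query $(p,q)$ with label $v$ is positive, then (H1) for $I$ provides an $s_v$--$t_v$ path of length $\ell$ in each copy on its line. Together with the wires and tails of the line, these paths prove (H1) for $I^*$.

To prove (H2), let $\pi$ be a simple path from $s_v^*$ to $t_v^*$. Whenever $\pi$ enters a wire or a tail, it traverses all of it. If $\pi$ passes through a third new terminal, then it traverses a tail backward, and its cost is at least $gD$. So assume that $\pi$ uses exactly two tails. Between them it alternates between {\em visits} to copies of $I$ and wires.

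Suppose that $\pi$ traverses $r$ wires backward. It then traverses $D-1+r$ wires forward. Let $z$ be the number of forward wires whose label is not $v$. We follow the inner product of $v$ with the position of the current copy. The first position is $p+v$ and the last is $p'+Dv$, for some $p,p'\in P_v$. Hence the inner product grows by exactly $(D-1)\|v\|^2$. A forward wire with label $v$ adds $\|v\|^2$. Any other forward wire adds at most $(1-\delta)\|v\|^2$, and a backward wire adds at most $0$. Therefore $D-1\le D-1+r-\delta z$, that is,
\begin{equation}\label{eq:convex}
z\le r/\delta .
\end{equation}

The path makes $D+2r$ visits. Call a visit {\em good} if it is both preceded and followed by a tail or by a forward wire with label $v$. Each of the $r+z$ other wires is adjacent to two visits, so at least $D-2z$ visits are good. A good visit is a simple path from $s_v$ to $t_v$ in a copy of $I$, and its cost is at least $g$. The visits and the wires are edge-disjoint, so
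\[
\mathrm{cost}(\pi)\ge rb+g\cdot\max\{0,D-2z\} .
\]
If $b\ge2g/\delta$, then $rb\ge2gz$ by (\ref{eq:convex}), and the cost is at least $gD$. Otherwise $b\ge gD$. In this case either $r\ge1$ and the first term is at least $gD$, or $r=z=0$ and the second term equals $gD$.
\end{proof}

The next lemma shows that the number of queries nearly keeps pace with the size.

\begin{lemma}\label{lem:size}
Let $K=1000D^2(b+2g)$. Then
\[
L^h\le n^*\le K(1001DL)^h\cdot n\qquad\text{and}\qquad \frac{n^*}{Q^*}\le KhL^2e^{h/1000}\cdot\frac nQ .
\]
\end{lemma}
\begin{proof}
The copies contribute $D|P'|n\ge L^h$ to the size, and the new terminals contribute $2T$. There are at most $T|P|$ lines, and each contributes at most $2D(b+2g)$. Since $n\ge4T$ and $b+2g\ge3$, the total is at most $D(b+2g)|P'|n$.

On $P$ the function $\ip pv$ takes at most $1000hDL^2$ values. So $Q^*\ge Q|P|/(1000hDL^2)$. It remains to note that $|P'|/|P|\le e^{h/1000}$.
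\end{proof}

Let $\eps,\rho>0$ and $\beta\ge1$ be constants, and let $c=10^{-4}$. (We have not optimized $c$.) Call the triple $(\eps,\beta,\rho)$ {\em forbidden} if at least one of the following holds.
\begin{enumerate}
\item[(I)] For some integer $k\ge1$, we have $\rho<\frac1{k+1}$ and $\beta<(\frac1{24k\eps})^k$.
\item[(II)] We have $\eps\le1/10$, $\rho\le c$ and $\beta\le(1/\eps)^{c/\rho}$.
\end{enumerate}

\begin{theorem}\label{thm:hosts}
For every forbidden triple there is $\eta>0$ with the following property. For every sufficiently large integer $i$ there is a host of size $n=2^{\Theta(i)}$, constructible in time $n^{O(1)}$, such that
\begin{equation}\label{eq:good}
\eps\ell\le g,\qquad 2\beta<g,\qquad n^{1+\rho+\eta}\le QT .
\end{equation}
Its depth $\ell$ and its gap $g$ do not depend on $i$.
\end{theorem}
\begin{proof}
The hidden constants in this proof may depend on the triple, but not on $i$.

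{\em Case (I).} Choose $\eta>0$ so that $\theta=(\rho+\eta)(k+1)<1$, and fix an integer $h>(2k+2)/(1-\theta)$. Take the first code of Lemma~\ref{lem:codes}, with $L=2^i$. Since $\beta\ge1$ we have $\eps<\frac1{24k}$, so $D=\lfloor\frac1{6k\eps}\rfloor$ is at least $\frac1{12k\eps}$.

Start with the basic host and apply the product $k$ times, each time with $b=gD$ for the current gap $g$. By Lemma~\ref{lem:gap}, the final host has
\[
g=D^k>2\beta\qquad\text{and}\qquad \ell/g\le3+k(D+2)\le6kD\le1/\eps .
\]
By Lemma~\ref{lem:size} and $T\le L^h$, it has $n=O(L^{h(k+1)})$ and $n/Q=O(L^{2k})$. Since $T=\Omega(L^{h-2})$,
\[
\frac{n^{1+\rho+\eta}}{QT}=O\!\left(L^{2k+2-(1-\theta)h}\right),
\]
and this is less than $1$ for large $i$.

{\em Case (II).} Let $a=\lfloor\frac1{5\eps}\rfloor\ge2$. Take the second code of Lemma~\ref{lem:codes}, with $\delta=1/a$ and $h=16i$. So $L\le a$ and $a^{h/224}\le T\le a^h$. Apply the product once to the basic host, with $D=\lfloor2\beta\rfloor+1$ and $b=2a$. By Lemma~\ref{lem:gap},
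\[
g=D>2\beta\qquad\text{and}\qquad \ell/g\le5+2a\le1/\eps .
\]
Since $T\ge2^{h/224}$ we have $e^{h/1000}\le T^{0.33}$. Lemma~\ref{lem:size} thus gives $n/Q=O(T^{1/3})$ and $n=O((1001Da^2)^h)$.

Now $D\le3\beta$ and $1/\eps<5(a+1)\le a^4$. Hence $1001Da^2\le a^{14+4c/\rho}$, and
\[
n^\rho=O\!\left(a^{(14\rho+4c)h}\right)=O\!\left(a^{18ch}\right)=O\!\left(T^{0.41}\right).
\]
It follows that $n^{1+\rho}=O(QT^{3/4})$. As $T=n^{\Omega(1)}$, the last condition of (\ref{eq:good}) holds for some $\eta>0$ and all large $i$.
\end{proof}

\section{Lower Bounds in the Centralized and Parallel Models}\label{sec:central}

We first check that the output of each of our problems decides the instance. The tests look at the output and at the host $\bar G$, but not at $G$.

\begin{lemma}\label{lem:decode}
Consider a host with $\eps\ell\le g$ and $2\beta<g$, and let $G$ be the graph of an instance.
\begin{enumerate}
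\item Suppose that $d_G\le\hat d\le(1+\eps)d_G+\beta$ on the pairs $(s_v,t_v)$. The instance is positive if and only if $\hat d(s_v,t_v)<\ell+2g$ for some $v$.
\item Let $H$ be a $(1+\eps,\beta)$-hopset of $G$. The instance is positive if and only if, for some $v$, the graph $\bar G\cup H$ has an $s_v$--$t_v$ path with at most $\beta$ edges and weight at most $\ell+g$.
\end{enumerate}
\end{lemma}
\begin{proof}
If the instance is positive, both conditions follow from (H1), since $(1+\eps)\ell\le\ell+g$ and $\beta<g$.

Suppose that it is negative. Then $G$ has no crossing, so (\ref{eq:length}) gives $d_G(s_v,t_v)\ge\ell+2g$ for all $v$. This proves the first item.

For the second item, take any $s_v$--$t_v$ path in $\bar G\cup H$ with at most $\beta$ edges. Replace each edge of $H$ by a shortest path in $G$, and erase loops. We obtain a simple path in $\bar G$ that is no longer than the original, and has at most $\beta$ edges outside $G$. It has at most one crossing through any given edge, and every crossing has an edge outside $G$. So it contains at most $\beta$ crossings. By (\ref{eq:length}), its length is at least $\ell+2(g-\beta)>\ell+g$.
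\end{proof}

From now on, algorithms may be randomized, and need to succeed only with probability $2/3$.

\begin{theorem}\label{thm:central}
Let $(\eps,\beta,\rho)$ be forbidden. Unless the BMM conjecture is false, no combinatorial algorithm does either of the following for all unweighted undirected graphs.
\begin{enumerate}
\item Solve $(1+\eps,\beta\cdot W)$-ASP from $s$ sources in time $\tO((m+ns)n^\rho)$.
\item Construct a $(1+\eps,\beta)$-spanner, emulator or hopset with $\tO(n^{1+\rho})$ edges in time $\tO((m+n)n^\rho)$.
\end{enumerate}
The same holds for the work of PRAM algorithms.
\end{theorem}
\begin{proof}
A PRAM algorithm can be simulated sequentially, so we consider only running time. Suppose that such an algorithm exists, and take a host from Theorem~\ref{thm:hosts}. We claim that an instance can be decided in time
\[
\tO(n^{1+\rho}T)\le\tO(QT^2/n^\eta) .
\]
Build $G$ in time $O(nT)$ and run the algorithm on it. For ASP, use the $T$ terminals $s_v$ as sources and apply the first item of Lemma~\ref{lem:decode}. For a spanner or an emulator $H$, first run Dijkstra's algorithm in $H$ from each $s_v$.

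For a hopset $H$, run $\lfloor\beta\rfloor$ rounds of Bellman--Ford in $\bar G\cup H$ from each $s_v$, and apply the second item. All the edges between two rows of a gadget of $\bar G$ can be relaxed by computing the minimum estimate in each row. So a round takes $O(n+|H|)$ time. This proves the claim.

Now suppose that we are given a graph on $N$ vertices. Choose the host so that $N^{\Omega(1)}\le n\le N$ and so that it can be constructed in time $O(N)$. Split the $N$ vertices into $\lceil N/T\rceil$ blocks of size at most $T$, and also into $\lceil N/Q\rceil$ batches of size at most $Q$.

Every ordered pair of blocks, together with a batch, defines an instance. Its core is the adjacency relation between the two blocks. For each vertex $q$ of the batch, $X_q$ and $Y_q$ are the sets of neighbors of $q$ in the first and in the second block. Unused queries are empty. The graph has a triangle if and only if one of these instances is positive.

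There are at most $8N^3/(QT^2)$ instances. We decide each by the majority of $O(\log N)$ runs, stopping any run that exceeds its time or size bound. The total time is $\tO(N^3/n^\eta)=N^{3-\Omega(1)}$, and every step of the reduction is combinatorial.
\end{proof}

Theorem~\ref{thm:central} and Theorem~\ref{thm:upper} in the appendix together prove (\ref{eq:main1}) and (\ref{eq:main2}). The first item also applies to the PRAM distance oracle of \cite{EGN19}, because $s$ queries to that oracle solve ASP.

\begin{remark}
The reduction also applies to near-linear time. Let $\eps=1/10$. Suppose that on graphs with at most $N$ vertices, both $\beta$ and the factor that replaces $n^\rho$ are at most $f$, where $\log N\le f=2^{o(\sqrt{\log N})}$. Use the host of Case (II), with $D=O(f)$ and $h=\Theta(\log N/\log f)$. Then $T=2^{\omega(\sqrt{\log N})}$, and Lemma~\ref{lem:size} gives $n/Q\le f^{O(1)}T^{1/3}$. Triangles are then detected in time $N^3f^{O(1)}/T^{2/3}=N^3/2^{\omega(\sqrt{\log N})}$. This would beat the best known combinatorial bound, $N^3/2^{\Omega(\sqrt{\log N})}$ \cite{CLW26}.
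\end{remark}

\section{Lower Bounds in the Streaming and CONGEST Models}\label{sec:comm}

Consider an algorithm that constructs a spanner, emulator or hopset $H$ of a connected $n$-vertex graph. Vertex names, weights, messages and memory words have $O(\log n)$ bits. We say that the algorithm has {\em overhead} $R\ge1$ if $H$ has at most $Rn$ edges, and the following holds.
\begin{itemize}
\item In the CONGEST model, it runs for at most $R$ rounds. Every edge of $H$, with its weight, is output by some vertex.
\item In the streaming model, the number of passes times the number of memory words is at most $Rn$. The edges of $G$ arrive in an arbitrary order, and $H$ may be written to an output stream.
\end{itemize}

We use the lower bound for set disjointness \cite{KS92,R92}. If Alice and Bob hold subsets of a universe of size $U$, then any randomized protocol that decides with probability $2/3$ whether the subsets intersect must communicate $\Omega(U)$ bits.

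\begin{lemma}\label{lem:simulate}
Suppose that the vertices of an $n$-vertex graph are split between Alice and Bob, with $O(n)$ edges across the cut. Suppose that each player knows the edges incident on his or her vertices. Then they can simulate an algorithm of overhead $R$, so that Bob learns $H$, with $O(Rn\log n)$ bits of communication.
\end{lemma}
\begin{proof}
In CONGEST they exchange the messages that cross the cut, which take $O(n\log n)$ bits per round. In streaming, the edges known to Alice come first, and the players send each other the memory contents twice per pass. Finally, Alice sends the edges of $H$ that were output on her side. If there are more than $Rn$ of them, the algorithm has failed and she aborts.
\end{proof}

\begin{theorem}\label{thm:comm}
Let $(\eps,\beta,\rho)$ be forbidden. No streaming or CONGEST algorithm with overhead $\tO(n^\rho)$ constructs a $(1+\eps,\beta)$-spanner, emulator or hopset for all connected unweighted graphs.
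\end{theorem}
\begin{proof}
Take a host from Theorem~\ref{thm:hosts}, and use the core $F=\{(i,i):i\in[T]\}$. Alice holds all the sets $X_q$ and Bob holds all the sets $Y_q$. Deciding the instance is exactly set disjointness on a universe of size $QT$.

To make $G$ connected, add a {\em hub} to both $G$ and $\bar G$, and join it to every vertex by a separate path of length $\ell+g$. The number of vertices is $O(n)$. An $s_v$--$t_v$ path through the hub has length at least $\ell+2g$. So (H1) and (\ref{eq:length}) remain valid, and hence so does Lemma~\ref{lem:decode}.

Give Bob the last two rows of every gadget, and give Alice all other vertices. The edges that depend on a player's input lie within that player's side. The cut consists of $O(n)$ edges, none of which depends on the input. By Lemmas~\ref{lem:simulate} and~\ref{lem:decode}, an algorithm of overhead $R$ lets Bob decide the instance after $O(Rn\log n)$ bits of communication. By (\ref{eq:good}),
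\[
R=\Omega\!\left(\frac{QT}{n\log n}\right)=\Omega\!\left(\frac{n^{\rho+\eta}}{\log n}\right).\qedhere
\]
\end{proof}

\section{Arbitrary Constant Stretch}\label{sec:large}

Fix an integer $\alpha\ge1$ and let $\gamma=16\alpha$. The hidden constants in this section depend only on $\alpha$. Let $T,\beta\ge2$ be integers. We need nearly orthogonal labels and a graph of high girth.

\begin{lemma}\label{lem:random}
Let $h=\lceil4\gamma^2\ln T\rceil$. There is a set $\Lambda\subseteq\{-1,1\}^h$ of size $T$ with $|\ip uv|\le h/\gamma$ for all distinct $u,v\in\Lambda$. There is also a bipartite graph $\Gamma\subseteq\Lambda\times[T]$ with at least $T^{1+1/\gamma}/4$ edges and no cycle of length at most $\gamma$.
\end{lemma}
\begin{proof}
Choose $T$ vectors at random. By Hoeffding's inequality, a pair violates the bound with probability at most $2e^{-h/(2\gamma^2)}\le2/T^2$. There are fewer than $T^2/2$ pairs.

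For $\Gamma$, include each edge with probability $T^{-1+1/\gamma}/2$. For $4\le j\le\gamma$, the expected number of cycles of length $j$ is at most $(T^{1/\gamma}/2)^j\le T/2^j$. Delete one edge from each such cycle. In expectation, at least $T^{1+1/\gamma}/2-T/8$ edges remain.
\end{proof}

\paragraph{Construction.}
We use a variant of the product that has no terminals. Let $D=4\beta+1$ and $M=20\gamma^3D$. Let $P=[M]^h$ and $P'=\{1-D,\dots,M+D\}^h$. Since $h\le5\gamma^2\ln T$,
\begin{equation}\label{eq:boundary}
|P'|/|P|\le e^{h/(10\gamma^3)}\le T^{1/(2\gamma)} .
\end{equation}
Take a gadget for every column $j\in[D]$ and every position in $P'$. Each pair $(p,v)\in P\times\Lambda$ defines a line, which consists of the gadgets $(j,p+jv)$ for $j\in[D]$. Join $\vout_v$ in each of these gadgets to $\vin_v$ in the next one by a single edge, which we call a wire with label $v$.

Each line has one query $q$, with label $v$, which is placed in all of its gadgets. We require $X_q$ and $Y_q$ to be subsets of the neighborhood of $v$ in $\Gamma$. The core is again $\{(i,i):i\in[T]\}$. Deciding the instance is now set disjointness on a universe of size $|P|\cdot|\Gamma|$, where $|\Gamma|$ is the number of edges of $\Gamma$.

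The edges inside the gadgets are determined as in Section~\ref{sec:const}. Finally, add a hub, and join it to every gadget vertex by a separate path of length $2\gamma M$. Call the resulting graph $G$.

For a label $v$ and a vertex $x$ of a gadget at position $p$, let $\varphi_v(x)=\ip pv/h$. Then $|\varphi_v(x)|\le2M$. Let $\varphi_v$ be $0$ at the hub, and extend it linearly along the paths to the hub. A wire with label $v$ changes $\varphi_v$ by $1$, and every other edge changes it by at most $1/\gamma$. The functions $\varphi_v$ do not depend on the instance.

\begin{lemma}\label{lem:speed}
If the instance is negative, then for all vertices $x,y$ and every label $v$,
\[
\varphi_v(y)-\varphi_v(x)\le\frac{d_G(x,y)}{8\alpha}+1 .
\]
\end{lemma}
\begin{proof}
We claim that on a simple path, any two wires with label $v$ are separated by more than $\gamma$ edges. Given the claim, a shortest path of length $d$ contains at most $d/\gamma+1$ such wires. Its other edges add at most $d/\gamma$ to $\varphi_v$. The total is at most $2d/\gamma+1$, as required.

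Consider the subpath between two such wires. If it passes through the hub, the claim is clear. Otherwise it consists of wires, of core edges $x_iy_i$, and of {\em query edges}, which have the form $\vin_ux_i$ or $y_i\vout_u$. Map each entry and exit to its label, and map $x_i$ and $y_i$ to $i$. The two ends of a wire or of a core edge have the same image, and a query edge is mapped to an edge $(u,i)$ of $\Gamma$. So the subpath is mapped to a closed walk in $\Gamma$ from $v$ to $v$.

The wires and the core edges form a matching. Hence the walk is not empty, and two consecutive query edges on the subpath either share a vertex or are separated by one matching edge. Suppose that they have the same image $(u,i)$. They cannot share a vertex, because the query edges at a vertex have distinct images. So they are separated by a core edge or by a wire. In both cases one of them has the form $\vin_ux_i$, the other has the form $y_i\vout_u$, and they belong to the same query $q$. Then $i\in X_q\cap Y_q$, which is impossible in a negative instance.

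The walk therefore never uses the same edge twice in a row. So it contains a cycle, and its length exceeds $\gamma$.
\end{proof}

\begin{theorem}\label{thm:large}
For every $\alpha\ge1$ there is $c_\alpha>0$ such that the following holds for all integers $n,\beta\ge2$. Every streaming or CONGEST algorithm that constructs an $(\alpha,\beta)$-spanner, emulator or hopset for all connected unweighted $n$-vertex graphs has overhead
\[
R\ge c_\alpha\cdot\frac{n^{c_\alpha/\log\beta}}{\beta^2\log n} .
\]
For hopsets this holds with no restriction on the number of edges.
\end{theorem}
\begin{proof}
We may round $\alpha$ up to an integer. Call a triple $(x,y,d)$ {\em fast} if $|\varphi_v(y)-\varphi_v(x)|>\frac d{8\alpha}+1$ for some label $v$. If the instance is negative, then by Lemma~\ref{lem:speed} no triple with $d\ge d_G(x,y)$ is fast.

Suppose that a query with label $v$ is positive. Let $x$ and $y$ be the entries $\vin_v$ of the first and last gadgets on its line. Then $d_G(x,y)\le16\beta$ and $\varphi_v(y)-\varphi_v(x)=4\beta$.

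If $H$ is a spanner or an emulator, then $d_H(x,y)\le16\alpha\beta+\beta$, so $(x,y,d_H(x,y))$ is fast. If $H$ is a hopset, then $G\cup H$ has an $x$--$y$ path with at most $\beta$ edges and weight at most $16\alpha\beta$. If none of its edges formed a fast triple with its weight, then $\varphi_v$ would grow by at most $2\beta+\beta<4\beta$ along it. An edge of $G$ is never fast, so some edge of $H$ is fast.

In both cases $H$ decides the instance. Split the vertices between Alice and Bob as in the proof of Theorem~\ref{thm:comm}. By Lemma~\ref{lem:simulate}, they solve disjointness with $O(Rn\log n)$ bits. For hopsets Alice need not send her edges, as she can test them herself.

It remains to choose $T$. By (\ref{eq:boundary}), the graph has $n'=O(\beta^2T^{1+1/(2\gamma)}|P|)$ vertices. The universe has size at least $T^{1+1/\gamma}|P|/4$, which is $\Omega(n'T^{1/(2\gamma)}/\beta^2)$. Also $n'\le T^{C\log\beta}$ for a constant $C$, because $|P|=O(\beta)^{O(\log T)}$.

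Let $T=\lfloor n^{1/(C\log\beta)}\rfloor$. If $T<2$, the theorem follows from $R\ge1$ when $c_\alpha$ is small enough. Otherwise $T\ge n^{1/(2C\log\beta)}$. Take $\lfloor n/n'\rfloor$ copies of the construction that share the hub and have separate inputs. Attach leaves to the hub, with $\varphi_v=0$, until there are exactly $n$ vertices. The arguments above are unaffected, and the universe now has size $\Omega(nT^{1/(2\gamma)}/\beta^2)$. Hence $R=\Omega(T^{1/(2\gamma)}/(\beta^2\log n))$.
\end{proof}

For constant $\beta\ge2$ and $R=\tO(n^\rho)$, the theorem gives $\beta\ge2^{c_\alpha/\rho}$. For arbitrary $\beta$ it gives $\max\{R,\beta\}\ge2^{\Omega(\sqrt{\log n})}$. For spanners and emulators with any constant stretch $\alpha>1$, both bounds are tight up to the constant in the exponent. This follows from Theorem~\ref{thm:upper}, with $\kappa=\lceil1/\rho\rceil$ and with $\kappa=\lceil\sqrt{\log n}\rceil$, respectively.

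\appendix

\section{The Matching Upper Bound}\label{app:upper}

We recall the spanner of Thorup and Zwick \cite{TZ05}, for a connected graph and an integer $\kappa\ge2$. Let $A_0=V$ and $A_\kappa=\emptyset$. For $0<i<\kappa$, form $A_i$ by keeping each vertex of $A_{i-1}$ with probability $n^{-1/\kappa}$. Let $p_i(u)$ be a vertex of $A_i$ closest to $u$, and let
\[
B_i(u)=\{u'\in A_i : d_G(u,u')<d_G(u,A_{i+1})\} .
\]
The subgraph $H$ contains, for all $u$ and $i$, a shortest path from $u$ to $p_i(u)$ and to every vertex of $B_i(u)$. It is shown in \cite{TZ05} that such an $H$, with expected size $O(\kappa n^{1+1/\kappa})$, can be built in expected time $\tO(\kappa mn^{1/\kappa})$. It is also shown there that all the sets $B_i(u)$ have size $\tO(n^{1/\kappa})$ with high probability. The analysis below follows the one given in \cite{TZ06} for unweighted graphs.

\begin{theorem}\label{thm:upper}
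For every $0<\eps\le1$, the graph $H$ is a $(1+\eps,\beta\cdot W)$-spanner with $\beta=5(5/\eps)^{\kappa-2}$. Consequently, $(1+\eps,\beta\cdot W)$-ASP can be solved in expected time $\tO(\kappa(m+ns)n^{1/\kappa})$. For unweighted graphs, a $(1+\eps,\beta)$-spanner can be built in the streaming and CONGEST models with overhead $\tO(\kappa^2(5/\eps)^\kappa n^{1/\kappa})$.
\end{theorem}
\begin{proof}
Fix a shortest path from $x$ to $y$, with largest edge weight $W$. Let $r_0=0$ and $r_{i+1}=(1+4/\eps)r_i+2W$. Then $r_i\le\frac\eps2(5/\eps)^iW$, so $2r_{\kappa-1}\le\beta W$.

Let $u\ne y$ be a vertex of the path. Let $i\le\kappa-1$ be the smallest index with $d_G(u,A_{i+1})>r_{i+1}$. Then $d_G(u,p_i(u))\le r_i$. Let $z$ be the first vertex after $u$ on the path with $d_G(u,z)\ge2r_i/\eps$, or let $z=y$ if there is none. We have $d_G(u,z)\le2r_i/\eps+W$, and therefore
\[
d_G(z,p_i(u))\le d_G(u,z)+r_i\le r_{i+1}-d_G(u,z)<d_G(z,A_{i+1}) .
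\]
So $p_i(u)\in B_i(z)$, and $d_H(u,z)\le d_G(u,z)+2r_i$. If $z\ne y$, this is at most $(1+\eps)d_G(u,z)$. Start from $u=x$, and repeat with $u=z$ until $y$ is reached. This gives $d_H(x,y)\le(1+\eps)d_G(x,y)+2r_{\kappa-1}$. To solve ASP, run Dijkstra's algorithm in $H$ from each source.

In an unweighted graph, this argument uses only paths to $p_i(u)$ and to $B_i(u)$ of length at most $r_\kappa\le(5/\eps)^\kappa$. They can be found by breadth-first searches of that depth. First search from each set $A_i$. Then search from all vertices of $A_i$ separately and in parallel, where $u$ accepts a new source at step $j$ only if $j<d_G(u,A_{i+1})$. This finds every required member $u'$ of $B_i(u)$, because $u'\in B_i(u'')$ for every $u''$ on a shortest $u$--$u'$ path. Each vertex keeps one edge for each source that it accepts. There are $O(\kappa r_\kappa)$ steps in total. Each takes $\tO(n^{1/\kappa})$ rounds, or one pass in space $\tO(\kappa n^{1+1/\kappa})$.
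\end{proof}

Taking $\kappa=k+2=\lceil1/\rho\rceil$ gives the upper bounds in (\ref{eq:main1}) and (\ref{eq:main2}).

\end{document}
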